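\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}
\newcommand{\inv}{^{-1}}
\newcommand{\mult}{^\times}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\mm}{m}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Trans}{Trans}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ic}{ic}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
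\newtheorem{rem}[thm]{Remark}

\title{Multiplicity upon restriction to the special unitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the multiplicity with which any irreducible representation of a
$p$-adic group $\U(n)$ or $\GU(n)$ decomposes upon restriction to $\SU(n)$.
The answer is the one conjectured by Adler and Prasad, and it yields a
parametrization of the irreducible representations of $\SU(n)$ by enhanced
Langlands parameters. We also find the largest multiplicity for each of these
groups. In particular, restriction from $\U(n)$ is multiplicity free for all
$n$ when $p$ is odd, and this fails when $p=2$.
\end{abstract}
\maketitle

\section{Introduction}
Let $E/k$ be a quadratic extension of nonarchimedean local fields of residual
characteristic $p$, and $V$ a hermitian space over $E$ of dimension $n$.
An irreducible representation of $\U(V)$ or of $\GU(V)$ restricts to $\SU(V)$
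as a finite direct sum, whose components all have the same multiplicity.
Adler and Prasad \cite[Conjecture 1]{AP19} proposed a formula for such
multiplicities in terms of enhanced Langlands parameters. They proved that the
multiplicity is one for $\U(V)$ if $p\nmid n$, or if $k=\Q_p$ with $p$ odd,
and for $\GU(V)$ if $n$ is odd and prime to $p$. They also constructed a
representation of an unramified group $\GU(2d,2d)$ for which it is two.

In this paper, we determine the multiplicity for every irreducible
representation of $\U(V)$ and $\GU(V)$, for all $V$ and all $p$, when $k$ has
characteristic zero. It is always the number predicted by the conjecture.
From the formula we obtain the largest multiplicity for each group. For
$\U(V)$ it is $1$ when $p$ is odd. When $p=2$, it exceeds $1$ for every $V$ of
even dimension other than the split plane, and it is unbounded as $n$ and
$[k:\Q_2]$ grow, even for quasi-split groups.

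The case $n=2$ goes back to Labesse and Langlands \cite{LL}, and induced
representations of $\SU(n)$ were studied by Keys \cite{Keys} and Goldberg
\cite{Gol}. Our model is the work of Hiraga and Saito \cite{HS} on inner forms
of $\SL_n$, where the multiplicity is read off from commutators of
intertwining operators. Choiy \cite{Cho} formulated the multiplicity formula
independently, and derived it from expected properties of the Langlands
correspondence. Solleveld \cite{Sol} proved it for principal series of split
groups, for unipotent representations, and for inner twists of $\GL_n$, $\SL_n$
and $\PGL_n$. He also surveys the cases obtained by endoscopy, such as those of
Xu \cite{Xu16} for symplectic and orthogonal similitude groups. Bourgeois and
Mezo \cite{BM} treated Kaletha's supercuspidal $L$-packets. We know of no
earlier result that covers all representations of $\U(V)$ when $p$ divides $n$,
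beyond the cases mentioned above.

After stating our results (\S\ref{sec:thm}), we prove multiplicity one for odd
$p$ by a short argument that is also valid in positive characteristic
(\S\ref{sec:elementary}). We then reduce the formula to tempered
representations (\S\ref{sec:tempered}). Twisted endoscopy shows that it is
true on average over a discrete $L$-packet (\S\ref{sec:endoscopy}). The
Gan--Gross--Prasad branching laws reduce all but one of the terms in this
average to smaller groups, and the formula follows (\S\ref{sec:branching}).
We deduce the conjectured reciprocity in \S\ref{sec:consequences}. Finally
(\S\ref{sec:largest}), we construct the representations of largest
multiplicity.

\section{The theorems on multiplicities}
\label{sec:thm}
Except in \S\ref{sec:elementary}, $k$ has characteristic zero. We identify
groups with their $k$-points. Let $E_1$ be the kernel of the norm
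$E\mult\to k\mult$, and $\XX$ its group of characters. Via the determinant,
$\XX$ is the group of characters of $\U(V)/\SU(V)$. Via $z\mapsto z/\bar z$,
it is the group of characters of $E\mult$ that are trivial on $k\mult$, which
we also view as characters of $W_E$.

For an irreducible representation $\pi$ of $\U(V)$ or $\GU(V)$, let $\mm(\pi)$
be the multiplicity of its components upon restriction to $\SU(V)$. For $\pi$
a representation of $\U(V)$, put $X(\pi)=\{x\in\XX\mid\pi\otimes x\cong\pi\}$.
For each $x\in X(\pi)$, choose an operator $A_x$ with
$A_x\pi(g)A_x\inv=x(g)\pi(g)$. By Schur's lemma,
$$
A_xA_y=e_\pi(x,y)\,A_yA_x
$$
for an alternating bicharacter $e_\pi$ of $X(\pi)$, independent of the choices.

We use the local Langlands correspondence for unitary groups \cite{Mok,KMSW},
in the form recalled in \cite[\S2]{GI}. The results on which it was conditional
have been supplied in \cite{AGIKMS} and \cite{HD}. Let
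$W'_E=W_E\times\SL_2(\C)$, and write $[a]$ for the $a$-dimensional irreducible
representation of $\SL_2(\C)$. A parameter $\varphi$ for $\U(V)$ is an
$n$-dimensional conjugate self-dual representation of $W'_E$ of sign
$(-1)^{n-1}$. Fix a bilinear form that exhibits this duality. Let $S_\varphi$
be the group of isometries commuting with $\varphi$, and
$\cS_\varphi=\pi_0(S_\varphi)$. This is an elementary abelian $2$-group, with a
basis $\{a_\sigma\}$ indexed by the distinct irreducible constituents $\sigma$
of $\varphi$ that are conjugate self-dual of sign $(-1)^{n-1}$. Once a Whittaker
datum is fixed, the irreducible representations of $\U(V)$ are the
$\pi(\varphi,\chi)$, where $\chi$ is a character of $\cS_\varphi$ with
$\chi(-1)=\epsilon(V)$. The sign $\epsilon(V)$ distinguishes the two spaces of
dimension $n$. For even $n$, it is $+1$ exactly when $V$ is split.

Let $\eta$ be the character of $\cS_\varphi$ given by the determinant, so that
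$\eta(a_\sigma)=(-1)^{\dim\sigma}$. For even $n$, let $g_0\in\GU(V)$ have a
similitude factor that is not a norm. The character identities that define the
correspondence give
\begin{equation}\label{eq:twist}
\pi(\varphi,\chi)\otimes x=\pi(\varphi\otimes x,\chi),
\qquad
\pi(\varphi,\chi)^{g_0}=\pi(\varphi,\chi\eta)
\end{equation}
(cf.\ \cite[\S2]{Xu16} and \cite[\S3]{Ka13}).

Let $X(\varphi)=\{x\in\XX\mid\varphi\otimes x\cong\varphi\}$. Comparing
determinants shows that this group is killed by $n$, so it is finite. For
$x\in X(\varphi)$, let $C_x$ be the set of isometries $s$ with
$s\varphi s\inv=\varphi\otimes x$. It is a coset of $S_\varphi$, since the form
is unique up to isomorphism \cite[\S3]{GGP}. The union of the $C_x$ is a group,
whose component group $\tS_\varphi$ is an extension
$$
1\longrightarrow\cS_\varphi\longrightarrow\tS_\varphi\longrightarrow
X(\varphi)\longrightarrow1 .
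$$
Here $X(\varphi)$ permutes the $a_\sigma$ by twisting $\sigma$. Let
$X(\varphi,\chi)$ be the stabilizer of $\chi$. By \eqref{eq:twist}, it equals
$X(\pi(\varphi,\chi))$. It carries the alternating bicharacter
$$
e_{\varphi,\chi}(x,y)=\chi(sts\inv t\inv)\in\{\pm1\},
\qquad s\in C_x,\ t\in C_y ,
$$
which does not depend on $s$ and $t$, because $\chi$ is invariant.

\begin{thm}\label{thm:main}
For every irreducible representation $\pi=\pi(\varphi,\chi)$ of $\U(V)$, we
have $e_\pi=e_{\varphi,\chi}$. Consequently, $\mm(\pi)^2$ is the index of the
radical of $e_{\varphi,\chi}$ in $X(\varphi,\chi)$.
\end{thm}

The parameters for $\SU(V)$ are the $\XX$-orbits of parameters for $\U(V)$
\cite{Lab}. The group $\tS_\varphi/\langle-1\rangle$ is the component group of
the centralizer in $\PGL_n(\C)$ of the parameter for $\SU(V)$ defined by
$\varphi$ (see the start of \S\ref{sec:endoscopy}). By an \emph{enhanced
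parameter} for $\SU(V)$ we mean a pair $(\varphi,\varrho)$, taken up to
isomorphism and twisting of $\varphi$ by $\XX$, where $\varrho$ is an
irreducible representation of $\tS_\varphi$ with $\varrho(-1)=\epsilon(V)$.
For $\epsilon(V)=1$, this is the notion used in \cite{AP19}.

\begin{thm}\label{thm:conj}
There is a bijection $(\varphi,\varrho)\mapsto\pi_1(\varphi,\varrho)$ from the
enhanced parameters for $\SU(V)$ to its irreducible representations, with the
following properties.
\begin{enumerate}[(a)]
\item
For all $(\varphi,\chi)$,
$$
\pi(\varphi,\chi)|_{\SU(V)}\cong\bigoplus_\varrho
\dim\Hom_{\cS_\varphi}[\chi,\varrho]\cdot\pi_1(\varphi,\varrho).
$$
\item
If $n$ is even, and $\widetilde\pi$ is an irreducible representation of
$\GU(V)$ whose restriction to $\U(V)$ contains $\pi=\pi(\varphi,\chi)$, then
$$
\widetilde\pi|_{\SU(V)}\cong\bigoplus_\varrho
\dim\Hom_{\ker\eta}[\chi,\varrho]\cdot\pi_1(\varphi,\varrho).
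$$
Thus $\mm(\widetilde\pi)=2\mm(\pi)$ if $\eta\neq1$ and $\chi\eta$ is
$X(\varphi)$-conjugate to $\chi$, and $\mm(\widetilde\pi)=\mm(\pi)$ otherwise.
\end{enumerate}
\end{thm}

Part (a) is the formula of \cite[Conjecture 1]{AP19} for
$\SU(V)\subset\U(V)$. Part (b) is the formula for $\SU(V)\subset\GU(V)$, since
$\ker\eta$ is the component group of a lift of $\varphi$ to $\GU(V)$. For odd
$n$, the group $\GU(V)$ is generated by $\U(V)$ and its center, so there is
nothing to add to (a).

Let $\mm_{\U}(V)$ and $\mm_{\GU}(V)$ be the largest values of $\mm(\pi)$ for
the groups $\U(V)$ and $\GU(V)$.

\begin{thm}\label{thm:largest}
If $n$ is odd, or $V$ is the split plane, then $\mm_{\U}(V)=\mm_{\GU}(V)=1$.
For all other $V$, the following hold.
\begin{enumerate}[(a)]
\item
If $p$ is odd, then $\mm_{\U}(V)=1$ and $\mm_{\GU}(V)=2$.
\item
Suppose that $p=2$. Put $f=[k:\Q_2]$ and $J=\lceil f/2\rceil$. Let $N=n/2$ if
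$V$ is split and $n$ is a power of $2$, and otherwise let $N$ be the largest
power of $2$ dividing $n$. Then
$$
\mm_{\U}(V)=\min(N,2^J).
$$
\item
Suppose that $p=2$. Then $\mm_{\GU}(V)=\mm_{\U}(V)$, except when $f$ is even
and $n=2^{J+1}t$ for an integer $t$ with $t\geq2^J+1$ ($V$ not split) or
$t\geq2^J+2$ ($V$ split). In the exceptional case, $\mm_{\GU}(V)=2^{J+1}$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{thm:conj} determines $\pi_1(\varphi,\varrho)$ only up to
conjugation by $\U(V)$, an ambiguity that does not affect any multiplicity. We
do not prove the endoscopic character identities for $\SU(V)$ that should
remove it. Nor do we prove the conjecture of \cite{AP19} for general reductive
groups, where its statement presupposes a local Langlands correspondence.
\end{rem}

\section{Generalities on restriction to the special unitary group}
\label{sec:elementary}
In this section, $k$ is any nonarchimedean local field of characteristic not
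two. We begin with a standard piece of Clifford theory.

\begin{lem}\label{lem:clifford}
Let $\pi$ be an irreducible representation of $\U(V)$, and $R$ the radical of
$e_\pi$. Then $X(\pi)$ is finite, and $\mm(\pi)^2=[X(\pi):R]$. The group $\U(V)$
permutes the distinct components of $\pi|_{\SU(V)}$ through its quotient
$\Hom(R,\C\mult)$, which acts simply transitively.
\end{lem}

\begin{proof}
The restriction is semisimple of finite length \cite{Sil}. The group $\U(V)$
acts by conjugation on $\End_{\SU(V)}(\pi)$ through $E_1$, and the eigenspaces
are the lines $\C A_x$. Thus the $A_x$ form a basis of this algebra, and those
with $x\in R$ form a basis of its center. The algebra is a product of matrix
algebras of size $\mm(\pi)$, one for each component, and the lemma follows.
\end{proof}

The next proof uses the involution of M\oe glin--Vign\'eras--Waldspurger, which
was applied to other multiplicity one problems in \cite{AP06}.

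\begin{thm}\label{thm:elementary}
\begin{enumerate}[(a)]
\item
For every irreducible representation $\pi$ of $\U(V)$, the pairing $e_\pi$
takes values in $\{\pm1\}$.
\item
If $p$ is odd or $n$ is odd, restriction from $\U(V)$ to $\SU(V)$ is
multiplicity free.
\item
If $n$ is odd, restriction from $\GU(V)$ to $\SU(V)$ is multiplicity free. If
$p$ is odd, it has multiplicity at most two.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $\delta$ be an $E/k$-antilinear bijection of $V$ with
$\langle\delta v,\delta w\rangle=\langle w,v\rangle$, and put
$\pi^\delta(g)=\pi(\delta g\delta\inv)$. By \cite[Ch.~4, II.1]{MVW}, we have
$\pi^\delta\cong\pi^\vee$. Since $\det(\delta g\delta\inv)=\det(g)\inv$, the
operator $A_x$ twists $\pi^\delta$ by $x\inv$. Hence
$e_{\pi^\delta}(x\inv,y\inv)=e_\pi(x,y)$. The inverse transpose of $A_x$ twists
$\pi^\vee$ by $x\inv$, so $e_{\pi^\vee}(x\inv,y\inv)=e_\pi(x,y)\inv$. Therefore
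$e_\pi=e_\pi\inv$.

(b) By (a), $e_\pi$ factors through $X(\pi)/X(\pi)^2$. If $p$ is odd, this
quotient is cyclic, because $E_1$ is the product of a finite cyclic group and a
pro-$p$ group. If $n$ is odd it is trivial, because comparing central
characters shows that $n$ kills $X(\pi)$. An alternating pairing on a cyclic
group is trivial, so Lemma \ref{lem:clifford} applies.

(c) The product of $\U(V)$ with the center of $\GU(V)$ has index one or two,
according as $n$ is odd or even \cite[\S6]{AP19}. Now apply (b).
\end{proof}

\section{Reduction to tempered representations}
\label{sec:tempered}

\begin{lem}\label{lem:tempered}
If Theorem \ref{thm:main} holds for tempered representations of all unitary
groups, then it holds for all irreducible representations.
\end{lem}

\begin{proof}
Write $\pi=\pi(\varphi,\chi)$ as the Langlands quotient of
$\Ind_P^{\U(V)}(\tau\otimes\pi_0)$. Here $\tau$ is an essentially tempered
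representation of a product of general linear groups, and
$\pi_0=\pi(\varphi_0,\chi)$ is tempered, with
$\cS_{\varphi_0}=\cS_\varphi$. By the uniqueness of Langlands data, every
$x\in X(\pi)$ fixes both $\tau$ and $\pi_0$. The operators that twist $\tau$
commute with each other, because they act on the line of Whittaker functionals.
So the operators that twist $\tau\otimes\pi_0$ have commutators $e_{\pi_0}$.
They induce twisting operators with the same commutators on the standard module,
and hence on its unique irreducible quotient. Thus $e_\pi=e_{\pi_0}$ on
$X(\pi)$.

On the other side, elements of $C_x$ preserve the tempered summand $\varphi_0$
of $\varphi$. The class in $\cS_\varphi$ of an element of $S_\varphi$ depends
only on its restriction to $\varphi_0$. Thus
$e_{\varphi,\chi}=e_{\varphi_0,\chi}$ on $X(\pi)$.
\end{proof}

\section{An identity from twisted endoscopy}
\label{sec:endoscopy}
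Put $G=\U(V)$, and fix $w_0\in W_k\smallsetminus W_E$. We may regard $\varphi$
as a homomorphism $W'_k\to{}^LG$ \cite[\S8]{GGP}. Each $x\in\XX$ extends
uniquely to a cocycle $W_k\to Z(\widehat G)=\C\mult$ that is trivial at $w_0$,
and then
$$
C_x=\{s\in\widehat G\mid s\varphi s\inv=x\varphi\}.
$$
Every cocycle is cohomologous to exactly one of these. So an element of
$\PGL_n(\C)$ that centralizes the image of $\varphi$ in ${}^L\SU(V)$ lifts to
some $C_x$, uniquely up to sign. This justifies the description of
$\tS_\varphi/\langle-1\rangle$ in \S\ref{sec:thm}.

In the rest of this section, $n$ is even, $\epsilon=\epsilon(V)$, and $\varphi$
is discrete, so that $S_\varphi=\cS_\varphi$. Our aim is to prove the following.

\begin{prop}\label{prop:average}
Let $x,y\in X(\varphi)$. Then
$$
\sum_\chi e_{\pi(\varphi,\chi)}(x,y)=\sum_\chi e_{\varphi,\chi}(x,y),
$$
where $\chi$ runs over the characters of $\cS_\varphi$ that are fixed by $x$
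and $y$ and satisfy $\chi(-1)=\epsilon$.
\end{prop}

We use endoscopy for the pair $(G,x)$ in the sense of \cite{KS}, with trivial
automorphism, and with transfer factors adapted to the usual normalization of
the Langlands correspondence. Other conventions may replace $x$ or $y$ by its
inverse. This is harmless, as both pairings take values in $\{\pm1\}$. If
$\pi\otimes x\cong\pi$, we write $\Theta_{\pi,x}(g)=\tr(\pi(g)A_x)$ for the
twisted character, which is well defined up to a scalar. Twisted characters of
inequivalent irreducible representations are linearly independent.

Let $s\in C_x$, an element of finite order. Let $\widehat H$ be its centralizer
in $\widehat G$, and $\mathcal H=\widehat H\varphi(W_k)$. Since
$Z(\widehat H)$ is connected, there is an isomorphism
$\xi\colon{}^LH\to\mathcal H$, with $H$ quasi-split \cite[\S2.2]{KS}. We obtain
an endoscopic datum for $(G,x)$, and a parameter $\varphi_H$ with
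$\varphi=\xi\circ\varphi_H$.

To describe these, let $E'/E$ be the cyclic extension cut out by $x$. Each
eigenspace $\varphi_\lambda$ of $s$ is a representation of $W'_{E'}$. The group
$W_E$ multiplies the eigenvalues $\lambda$ by the values of $x$, and $w_0$
inverts them. As $\varphi$ is discrete, every subrepresentation is
nondegenerate, so every $W_E$-orbit of eigenvalues is stable under inversion.
Let $\lambda$ run over representatives of the orbits, and let $W_{L_\lambda}$
be the stabilizer of $\lambda$ in $W_k$. Then
$$
\varphi=\bigoplus_\lambda\Ind_{E'}^E\varphi_\lambda,
\qquad
H=\prod_\lambda\Res_{L_\lambda/k}\U_{E'/L_\lambda}(\dim\varphi_\lambda).
$$
The components of $\varphi_H$ are the $\varphi_\lambda$, twisted by unitary
characters that depend only on $\xi$. The datum is elliptic, and $\varphi_H$ is
discrete.

We normalize the transfer factor by restricting it to $\SU(V)$. Dividing the
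dual groups by $Z(\widehat G)$ gives an ordinary endoscopic datum for $\SU(V)$.
On elements of $\SU(V)$, the relative transfer factors of the two data agree
term by term (cf.\ \cite[\S3]{Xu16}). Fix a Whittaker datum for the quasi-split
form, and realize $\SU(V)$ as a rigid inner twist. Kaletha \cite[\S5.3]{Ka16}
then attaches a transfer factor for $\SU(V)$ to each scalar multiple
$cs\in\SL_n(\C)$ of $s$. It is invariant under conjugation of the data.
Multiplying $cs$ by an $n$th root of unity $\zeta$ multiplies the factor by
$\kappa(\zeta)$, where $\kappa$ is a character with $\kappa(-1)=\epsilon$.
Extend $\kappa$ to $\C\mult$. Let $\Delta_s$ be the transfer factor for $(G,x)$
that restricts on $\SU(V)$ to $\kappa(c)\inv$ times Kaletha's factor. It does
not depend on $c$.

Let $S\Theta_{\varphi_H}$ be the sum of the characters in the $L$-packet of
$\varphi_H$, and define $\Theta(s,\varphi)$ to be its transfer to $G$. Writing
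$D$ for the absolute value of the Weyl discriminant, and omitting the term
$\Delta_{\mathrm{IV}}$ from $\Delta_s$, we have
\begin{equation}\label{eq:transfer}
D_G(\delta)^{1/2}\,\Theta(s,\varphi)(\delta)
=\sum_\gamma\Delta_s(\gamma,\delta)\,D_H(\gamma)^{1/2}\,
S\Theta_{\varphi_H}(\gamma),
\end{equation}
where $\gamma$ runs over stable classes in $H$. This is independent of $\xi$,
because the correspondence for $H$ is compatible with twisting by characters
and with isomorphisms of fields. For $g\in\widehat G$ and $y\in\XX$, we have
\begin{equation}\label{eq:equivariance}
\begin{gathered}
\Theta(gsg\inv,g\varphi g\inv)=\Theta(s,\varphi),\qquad
\Theta(-s,\varphi)=\epsilon\,\Theta(s,\varphi),\\
\Theta(s,y\varphi)=y^{\pm1}\cdot\Theta(s,\varphi).
\end{gathered}
\end{equation}
The first two identities come from the normalization. For the third, use
$y\xi$ in place of $\xi$. This changes neither $\varphi_H$ nor the datum for
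$\SU(V)$, and it multiplies the term $\Delta_{\mathrm{III}}(\gamma,\delta)$ by
$y(\delta)^{\pm1}$.

We need two general theorems of M\oe glin and Waldspurger, which extend results
of Arthur \cite{Art} to the twisted case.
\begin{enumerate}[(T1)]
\item
The transfer of a stable combination of discrete series characters from an
elliptic endoscopic group is a finite linear combination of twisted characters
of tempered representations \cite[Ch.~XI]{MW}.
\item
Transfer is an isomorphism from the space $I_{\mathrm{cusp}}(G,x)$ of twisted
orbital integrals of cuspidal functions onto
$\bigoplus_HSI_{\mathrm{cusp}}(H)^{\operatorname{Aut}(H)}$. The sum is over the
isomorphism classes of elliptic endoscopic data, and $\operatorname{Aut}(H)$ is
the group of automorphisms of the datum \cite[I.4.11--12]{MW}.
\end{enumerate}

The next lemma is proved by the method that M\oe glin \cite[\S4]{Moe} uses for
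ordinary endoscopy.

\begin{lem}\label{lem:support}
If $\Theta_{\pi,x}$ occurs in $\Theta(s,\varphi)$, then $\pi$ has parameter
$\varphi$.
\end{lem}

\begin{proof}
Write $\varphi_\pi$ for the parameter of $\pi$. Write $\ic(\pi)$ for its
infinitesimal character, that is, the pullback of $\varphi_\pi$ along
$w\mapsto(w,\operatorname{diag}(|w|^{1/2},|w|^{-1/2}))$. A tempered parameter is
determined by its infinitesimal character. We identify supercuspidal
representations of general linear groups with their parameters. For $\rho$
unitary supercuspidal and $u>0$, the normalized Jacquet modules of unitary
groups have the following properties.
\begin{enumerate}[(J1)]
\item
If $\tau\otimes\pi'$ is a subquotient of a Jacquet module of $\pi$, then
$\ic(\pi)$ is the sum of $\ic(\pi')$, $\ic(\tau)$, and the conjugate dual of
$\ic(\tau)$.
\item
If $\pi$ is tempered, and $\rho|\cdot|^u\otimes\pi'$ is a subquotient of a
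Jacquet module of $\pi$, then $\varphi_\pi$ contains $\rho\otimes[2u+1]$.
\item
Suppose that the group is quasi-split, and that $\varphi'$ is a discrete
parameter containing $\rho\otimes[a+2]$, with $a\geq1$. The
$\rho|\cdot|^{(a+1)/2}$-part of the Jacquet module of $S\Theta_{\varphi'}$ is
$\rho|\cdot|^{(a+1)/2}\otimes S\Theta_{\varphi''}$, where $\varphi''$ is
obtained from $\varphi'$ by replacing $\rho\otimes[a+2]$ with $\rho\otimes[a]$.
\end{enumerate}
For these, see \cite{Moe}, \cite{Xu17} and \cite[Appendix C]{AGIKMS}.
Properties (J1) and (J2) pass to the non-quasi-split groups by the transfer of
stable characters, which commutes with Jacquet modules (cf.\ \cite{MR}).

Each irreducible constituent $\rho\otimes[a]$ of some $\varphi_\lambda$ gives a
summand $\tau\otimes[a]$ of $\varphi$, where $\tau=\Ind_{E'}^E\rho$. Call these
summands the \emph{blocks} of $\varphi$. The parameter $\varphi$ is their
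direct sum, and each block is a single orbit of irreducible constituents under
twisting by $x$. Call a block \emph{free} if $\tau\otimes[a+2]$ is disjoint
from $\varphi$.

Fix a free block, and put $r=\dim\tau$ and $u=(a+1)/2$. Let $\varphi^+$ be the
discrete parameter obtained by replacing this block with $\tau\otimes[a+2]$.
The element $s$ acts on the block through an operator on $\tau$, and the same
operator defines an element $s^+\in C_x$ for $\varphi^+$. Let $V^+$ be the sum
of $V$ and $r$ hyperbolic planes, and let $P$ be the parabolic subgroup of
$\U(V^+)$ with Levi factor $M=\GL_r(E)\times G$. Let $H^+$ be the endoscopic
group attached to $s^+$. We first show that
\begin{equation}\label{eq:descent}
\operatorname{Jac}_P\Theta(s^+,\varphi^+)
=\sum_Qc_Q\Trans_{M_Q}^M\bigl(\operatorname{Jac}_QS\Theta_{\varphi^+_{H^+}}\bigr),
\qquad c_Q\neq0 .
\end{equation}
Here $Q$ runs over the standard parabolic subgroups of $H^+$ whose Levi factor
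$M_Q$ is a product of unitary groups with
$\prod_\lambda\GL_{r_\lambda}(E')$, where $[E':E]\sum r_\lambda=r$.

The argument is the usual one (cf.\ \cite[Appendix C]{Xu17}). Evaluate
\eqref{eq:transfer} at $\delta=z^jm$, where $m\in M$, the element $z$ is central
in $M$ and contracts the unipotent radical of $P$, and $j$ is large. By
Casselman's formula \cite{Cas}, the left side is the value of the Jacquet
module, normalized by $D_M^{1/2}$. The proof of that formula applies to twisted
characters, since $A_x$ commutes with small compact open subgroups and
conjugates each $\pi(g)$ to a multiple of itself. On the right side, each
$\gamma$ contracts the unipotent radical of exactly one of the $Q$, up to
conjugacy. It then determines a stable class in $M_Q$ corresponding to
$\delta\in M$. On such pairs, the transfer factor is a nonzero constant times
one for $(M,M_Q)$. Casselman's formula for $H^+$ now gives \eqref{eq:descent}
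at $z^jm$ for large $j$. Both sides are finite sums of exponentials in $j$, so
the identity holds at $m$.

On the general linear factors, the transfer in \eqref{eq:descent} is automorphic
induction followed by parabolic induction, once the twist coming from $\xi$ is
removed. So it acts on infinitesimal characters by $\Ind_{E'}^E$
\cite{HH,He,HI}. Regard $\tau|\cdot|^u$ as an irreducible representation of
$\GL_r(E)$. It is the only one with its infinitesimal character. Consider the
terms of \eqref{eq:descent} in which it appears. By (J2) for $H^+$, such a term
involves a supercuspidal $\rho'|\cdot|^u$ such that $\rho'\otimes[a+2]$ lies in
some $\varphi^+_{\lambda'}$ and $\Ind_{E'}^E\rho'\subset\tau$. Since $\varphi^+$
is multiplicity free, $\lambda'=\lambda$ and $\rho'=\rho$. This already
accounts for the whole dimension $r$. So only one $Q$ contributes. By (J3), the
$\tau|\cdot|^u$-part of \eqref{eq:descent} is a nonzero multiple of
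$$
\Theta_{\tau|\cdot|^u,x}\otimes\Theta(s,\varphi).
$$

Now let $\pi$ occur in $\Theta(s,\varphi)$. We have shown that
$\tau|\cdot|^u\otimes\pi$ is a subquotient of $\operatorname{Jac}_P\pi^+$ for
some $\pi^+$ occurring in $\Theta(s^+,\varphi^+)$. Both $\pi$ and $\pi^+$ are
tempered, by (T1). Applying (J2) to each of the distinct constituents of $\tau$
shows that $\varphi_{\pi^+}$ contains $\tau\otimes[a+2]$. By (J1), it follows
that
\begin{equation}\label{eq:lower}
\varphi_\pi=\varphi_{\pi^+}-\tau\otimes[a+2]+\tau\otimes[a],
\end{equation}
since the two sides are tempered and have the same infinitesimal character.

In particular, $\varphi_\pi$ contains every free block of $\varphi$. This proves
the lemma when all blocks are free. Equation \eqref{eq:lower} also shows that
the lemma for $(s^+,\varphi^+)$ implies the lemma for $(s,\varphi)$. Starting
from any $\varphi$, finitely many steps $\varphi\mapsto\varphi^+$, applied to
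the blocks with largest $a$ first, lead to a parameter whose blocks are all
free. This finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:average}]
Let $\Xi$ be the set of $x$-invariant characters $\chi$ of $\cS_\varphi$ with
$\chi(-1)=\epsilon$. Let $\mathcal W$ be the space with basis
$\{\Theta_{\pi(\varphi,\chi),x}\}_{\chi\in\Xi}$. Let $\mathcal F$ be the vector
space generated by symbols $\langle s\rangle$, for $s\in C_x$, subject to
$$
\langle asa\inv\rangle=\langle s\rangle\quad(a\in S_\varphi),
\qquad\langle-s\rangle=\epsilon\langle s\rangle .
$$
By \eqref{eq:equivariance} and Lemma \ref{lem:support}, the rule
$\langle s\rangle\mapsto\Theta(s,\varphi)$ defines a linear map
$\mathcal F\to\mathcal W$.

This map is injective. Indeed, the stable characters of distinct discrete
parameters of $H$ are linearly independent on $SI_{\mathrm{cusp}}(H)$. So by
(T2), all linear relations among the $\Theta(s,\varphi)$ come from isomorphisms
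of endoscopic data that match the parameters. Such an isomorphism, from the
datum of $s$ to that of $s'$, is given by an element $a\in S_\varphi$ with
$asa\inv\in\C\mult s'$. As $s$ and $s'$ both lie in $C_x$, the scalar is $\pm1$.
So the relation is one of those imposed in $\mathcal F$.

Fix $s_0\in C_x$. The functions $f_\chi(as_0)=\chi(a)$, for $\chi\in\Xi$, form a
basis of the dual of $\mathcal F$. Hence $\dim\mathcal F=\dim\mathcal W$, and
our map is an isomorphism.

Choose $t\in C_y$. By \eqref{eq:equivariance},
$$
\Theta(s,\varphi)=\Theta(tst\inv,y\varphi)=y^{\pm1}\cdot\Theta(tst\inv,\varphi).
$$
Thus conjugation by $t$ on $\mathcal F$ corresponds to multiplication by
$y^{\mp1}$ on $\mathcal W$. We compare traces. Since
$$
f_\chi(tas_0t\inv)=\chi(tat\inv)\,\chi(ts_0t\inv s_0\inv),
$$
the trace on $\mathcal F$ is the sum of $e_{\varphi,\chi}(x,y)$ over the
$y$-invariant $\chi\in\Xi$. Multiplication by $y$ carries the line of
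$\Theta_{\pi,x}$ to that of $\Theta_{\pi\otimes y,x}$. If
$\pi\otimes y\cong\pi$, then
$$
y(g)\tr(\pi(g)A_x)=\tr(A_y\pi(g)A_y\inv A_x)=e_\pi(x,y)\tr(\pi(g)A_x).
$$
So the trace on $\mathcal W$ is the sum of $e_{\pi(\varphi,\chi)}(x,y)$ over the
same $\chi$.
\end{proof}

\section{Branching laws and the proof of the multiplicity formula}
\label{sec:branching}
Both pairings in Theorem \ref{thm:main} take values in $\{\pm1\}$. So it is
enough to compare them on each nontrivial $2$-group $X=\langle x,y\rangle$. We
fix such an $X\subset\XX$. Every $X$-invariant representation of $W'_E$ has even
dimension, as one sees from its determinant.

Fix a character $\mu$ of $E\mult$ that extends the quadratic character of
$k\mult$ attached to $E/k$, and a nontrivial character $\psi$ of $E/k$. Let
$\varphi$ and $\Phi$ be tempered $X$-invariant representations of $W'_E$, with
$\varphi$ conjugate-symplectic and $\Phi$ conjugate-orthogonal. Either may be
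zero. Then $\varphi$ and $\Phi\mu$ are parameters for even unitary groups.
Following \cite{GGP}, define characters $\chi_\Phi$ of $\cS_\varphi$ and
$\chi_\varphi$ of $\cS_\Phi=\cS_{\Phi\mu}$ by
$$
\chi_\Phi(a_\sigma)=\varepsilon(\tfrac12,\sigma\otimes\Phi,\psi),
\qquad
\chi_\varphi(a_{\sigma'})=\varepsilon(\tfrac12,\varphi\otimes\sigma',\psi).
$$
They are $X$-invariant, and they are multiplicative in $\Phi$ and in $\varphi$,
respectively.

\begin{lem}\label{lem:reciprocity}
On $X$, we have
$$
e_{\pi(\varphi,\chi_\Phi)}=e_{\pi(\Phi\mu,\chi_\varphi)}
\qquad\text{and}\qquad
e_{\varphi,\chi_\Phi}=e_{\Phi\mu,\chi_\varphi}.
$$
\end{lem}

\begin{proof}
Put $\pi=\pi(\varphi,\chi_\Phi)$ and $\pi'=\pi(\Phi\mu,\chi_\varphi)$. We use
the Fourier--Jacobi case of the Gan--Gross--Prasad conjecture, proved by Gan and
Ichino \cite[Corollary 1.4]{GI}, together with multiplicity one
\cite{Sun,GGP}. These say that the groups of $\pi$ and $\pi'$ form a relevant
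pair, and that
$$
\dim\Hom_{\mathsf H}[\pi\otimes\pi',\nu]=1 .
$$
Here $\mathsf H$ is the semidirect product of the smaller unitary group,
embedded diagonally, with a unipotent subgroup of the larger one, and $\nu$ is
built from the Weil representation attached to $\mu$. If one of the spaces is
zero, this is the existence and uniqueness of the Whittaker model. The choice of
Whittaker data does not matter here. A change multiplies the labels by $\eta$,
which by \eqref{eq:twist} affects none of the pairings.

Let $A_x$ and $A'_x$ be the twisting operators of $\pi$ and $\pi'$. The
determinants of the two unitary groups agree on $\mathsf H$, so
$A_x\otimes A'_{x\inv}$ commutes with $\mathsf H$. It therefore acts on the line
above, as does $A_y\otimes A'_{y\inv}$. Their commutator
$e_\pi(x,y)e_{\pi'}(x,y)$ must be $1$, which is the first identity.

For the second, consider the conjugate-symplectic representation
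$Y=\varphi\otimes\Phi$. By \cite[Theorem 6.1]{GGP}, there is a character
$\chi_Y$ of $\pi_0(S_Y)$ whose value on an involution is the root number of its
$(-1)$-eigenspace. Evaluating on the basis elements shows that
$\chi_Y(a\otimes b)=\chi_\Phi(a)\chi_\varphi(b)$ for $a\in S_\varphi$ and
$b\in S_\Phi$. Choose $s\in C_x$ and $t\in C_y$ for $\varphi$, and
$s'\in C_{x\inv}$ and $t'\in C_{y\inv}$ for $\Phi$. Then $s\otimes s'$ and
$t\otimes t'$ lie in $S_Y$, so $\chi_Y$ is trivial on their commutator. This
says that $e_{\varphi,\chi_\Phi}(x,y)\,e_{\Phi\mu,\chi_\varphi}(x,y)=1$.
\end{proof}

The root number computation in the next lemma is familiar from work on the
Gan--Gross--Prasad conjecture.

\begin{lem}\label{lem:span}
Every $X$-invariant character $\chi$ of $\cS_\varphi$ equals $\chi_\Phi$ for
some $\Phi$ as above.
\end{lem}

\begin{proof}
Let $Y=\bigoplus_aY_a\otimes[a]$ be tempered and conjugate-orthogonal, with each
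$Y_a$ a representation of $W_E$. We have
$$
\varepsilon(\tfrac12,Y_a\otimes[b],\psi)
=\varepsilon(\tfrac12,Y_a,\psi)^b\,d_a^{\,b-1},
\qquad d_a=\det(-\mathrm{Frob}\mid Y_a^{I_E}).
$$
Since $Y_a$ is conjugate self-dual, its root number is $\pm1$
\cite[Proposition 5.1]{GGP}, and the Frobenius eigenvalues on $Y_a^{I_E}$ are
stable under inversion. Hence $d_a=(-1)^{\dim\Hom[1,Y_a]}$. Now
$[a]\otimes[2]=[a+1]\oplus[a-1]$ for $a\geq2$, while $[1]\otimes[2]=[2]$. So,
with $\SL_2(\C)$ acting diagonally,
$$
\varepsilon(\tfrac12,Y\otimes[2],\psi)=d_1=(-1)^{\dim\Hom_{W'_E}[1,Y]}.
$$
Apply this to $Y=\sigma\otimes\sigma_1^\vee$, where $\sigma$ and $\sigma_1$ are
irreducible and conjugate-symplectic. The root number is $-1$ exactly when
$\sigma\cong\sigma_1$. Thus we may take $\Phi$ to be the sum of
$\sigma_1^\vee\otimes[2]$ over those $\sigma_1$ with $\chi(a_{\sigma_1})=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
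By Lemmas \ref{lem:clifford} and \ref{lem:tempered}, it suffices to show that
$e_{\pi(\varphi,\chi)}=e_{\varphi,\chi}$ on $X$, whenever $\varphi$ is tempered
and $X\subset X(\varphi,\chi)$. We use induction on $\dim\varphi$, the case
$\varphi=0$ being trivial. The inductive step rests on the following statement.
\begin{itemize}
\item[$(*)$]
Suppose that $\varphi=\varphi'\oplus\varphi''$, where both summands are
$X$-invariant and conjugate-symplectic, and $\varphi''\neq0$. If
$\chi_{\varphi''}$ is trivial on $\cS_\Phi$, then the assertion holds for
$(\varphi,\chi_\Phi)$.
\end{itemize}
Indeed, $\chi_\varphi=\chi_{\varphi'}$ on $\cS_\Phi$. So Lemma
\ref{lem:reciprocity} gives
$$
e_{\pi(\varphi,\chi_\Phi)}=e_{\pi(\Phi\mu,\chi_\varphi)}
=e_{\pi(\varphi',\chi_\Phi)},
\qquad
e_{\varphi,\chi_\Phi}=e_{\Phi\mu,\chi_\varphi}=e_{\varphi',\chi_\Phi},
$$
and the two right-hand sides agree by induction.

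Suppose first that $\varphi$ is not discrete. Let $\varphi'$ be the sum of the
distinct conjugate-symplectic irreducible constituents of $\varphi$ that have
odd multiplicity. Its complement $\varphi''$ is nonzero, and is the sum of a
representation and its conjugate dual. So $\chi_{\varphi''}$ is trivial for
every $\Phi$ \cite[Proposition 5.1]{GGP}. Lemma \ref{lem:span} and $(*)$
complete this case.

Now suppose that $\varphi$ is discrete, and that its irreducible constituents
form $l$ orbits under $X$. The $X$-invariant characters of $\cS_\varphi$ form an
$\mathbf F_2$-vector space of dimension $l$. The representations $\Phi$
constructed in Lemma \ref{lem:span} are sums of $X$-orbits of irreducible
conjugate-orthogonal representations. We can therefore choose $l$ such orbits,
with sums $\Phi_1,\dots,\Phi_l$, so that the $\chi_{\Phi_i}$ form a basis of
this space. Each invariant $\chi$ is then $\chi_\Phi$ for
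$\Phi=\bigoplus_{i\in I}\Phi_i$, with a unique subset
$I\subset\{1,\dots,l\}$.

The $X$-invariant subrepresentations $\varphi''$ of $\varphi$ form an
$\mathbf F_2$-vector space of dimension $l$ under symmetric difference. The map
$\varphi''\mapsto\chi_{\varphi''}$ is linear, and takes values in the
$X$-invariant characters of $\cS_\Phi$, a space of dimension $|I|$. If $|I|<l$,
this map has a nonzero kernel, and $(*)$ applies.

This proves the assertion for all $X$-invariant $\chi$ but one. Apply
Proposition \ref{prop:average} to the space $V$ for which $\epsilon(V)$ is the
value of the remaining character at $-1$. All other terms in the two sums
agree, so the remaining terms agree too.
\end{proof}

\section{Consequences of the formula}
\label{sec:consequences}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Let $\pi=\pi(\varphi,\chi)$, and let $R$ be the radical of
$e_\pi=e_{\varphi,\chi}$. By Clifford theory, the irreducible representations
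$\varrho$ of $\tS_\varphi$ that contain $\chi$ correspond to the simple modules
of a twisted group algebra of $X(\varphi,\chi)$ with commutator pairing
$e_{\varphi,\chi}$. The multiplicity of $\chi$ in $\varrho$ is the dimension of
the module. So these $\varrho$ form a principal homogeneous space under
$\Hom(R,\C\mult)$, and each contains $\chi$ exactly
$[X(\varphi,\chi):R]^{1/2}=\mm(\pi)$ times. By Lemma \ref{lem:clifford}, the
distinct components of $\pi|_{\SU(V)}$ form a principal homogeneous space under
the same group. Choose an equivariant bijection between the two spaces, for one
$\pi$ in each $\XX$-orbit.

Every irreducible representation of $\SU(V)$ occurs in some $\pi$, and this
$\pi$ is unique up to twisting by $\XX$. Likewise, every $\varrho$ contains some
$\chi$, unique up to conjugation by $X(\varphi)$. By \eqref{eq:twist}, the
chosen bijections therefore combine to give a bijection satisfying (a).

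For (b), the restriction of $\widetilde\pi$ to $\U(V)$ is $\pi$ if
$\pi^{g_0}\cong\pi$, and is $\pi\oplus\pi^{g_0}$ otherwise. By
\eqref{eq:twist}, it is the sum of the $\pi(\varphi,\chi')$ over the characters
$\chi'$ that agree with $\chi$ on $\ker\eta$. Now apply (a).
\end{proof}

\section{The largest multiplicities}
\label{sec:largest}
We need one lemma to bound multiplicities, and another to construct examples.

\begin{lem}\label{lem:dimension}
Let $X\subset\XX$ be an elementary abelian $2$-group of rank $r$. The sum of an
$X$-orbit of irreducible representations of $W'_E$ has dimension divisible by
$2^{\lceil r/2\rceil}$. If this dimension is $2^{r/2}$, the orbit has only one
element.
\end{lem}

\begin{proof}
Let $Y$ be the stabilizer of a member $\sigma$ of the orbit. The operators that
twist $\sigma$ by elements of $Y$ commute up to scalars. A maximal subgroup $Y'$
on which they commute satisfies $|Y'|^2\geq|Y|$. The group $W_E$ permutes their
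joint eigenspaces through its quotient $\Hom(Y',\C\mult)$, which acts freely.
So $|Y'|$ divides $\dim\sigma$. The dimension of the sum is thus divisible by
$[X:Y]\,|Y'|$, a power of $2$ that is at least $([X:Y]\,|X|)^{1/2}$.
\end{proof}

\begin{lem}\label{lem:existence}
Let $X\subset\XX$ be an elementary abelian $2$-group, and $c$ an alternating
bicharacter of $X$ whose radical has index $4^j$. There are irreducible,
$X$-invariant, conjugate self-dual representations of $W_E$, of either sign and
of dimension $|X|/2^j$, whose twisting operators have commutator pairing $c$.
\end{lem}

\begin{proof}
A quadratic character in $\XX$ is Galois invariant, so it extends to a
character of $W_k$. The extension is again quadratic, because the character is
trivial on $k\mult$. Choosing the extensions multiplicatively, we get a Galois
extension $K/k$, linearly disjoint from $E$, whose group is dual to $X$. Write
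$X=X_1\times R$, where $R$ is the radical of $c$.

The dual of $X_1$ has a self-dual irreducible projective representation of
dimension $2^j$, coming from an extraspecial $2$-group, whose twisting operators
have commutator pairing $c$. By Tate's lifting theorem, it lifts to a
representation $h_0$ of $W_k$. Then $h_0^\vee\cong h_0\otimes\omega$ for some
character $\omega$ of $k\mult$. Extend $\omega$ to a character $\theta_0$ of
$E\mult$. The representation $h=h_0|_{W_E}\otimes\theta_0$ is irreducible and
conjugate self-dual.

Let $L\subset K$ be the extension cut out by $R$. Choose a character $\theta$ of
$(LE)\mult/L\mult$ whose $\Gal(LE/E)$-conjugates remain distinct on $W_{KE}$.
This is possible, because each nontrivial element of the Galois group excludes
only finitely many cosets of a subgroup of infinite index, and finitely many
such cosets cannot cover a group. Since $h$ is scalar on $W_{KE}$ and
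irreducible on $W_{LE}$, Mackey's criterion shows that
$h\otimes\Ind_{LE}^E\theta$ is irreducible. It is conjugate self-dual. Twists by
$X_1$ are realized on the first factor, and twists by $R$ are realized by
diagonal operators on the second. So the commutator pairing is $c$. Finally,
twisting by $\mu$ changes the sign.
\end{proof}

Write $\rho(X,c,a)$ for the tensor product of such a representation with $[a]$,
the sign being chosen to make the product conjugate-symplectic. If this occurs
once in $\varphi$, and $\chi$ is $-1$ on it, then it contributes a factor $c$ to
$e_{\varphi,\chi}$ on $X$. We also make the following observation.
\begin{itemize}
\item[$(**)$]
Suppose that $X=Y\times Z$, and that $\varphi$ has a summand
$\bigoplus_{z\in Z}\varphi_1\otimes z$ with $\varphi_1$ conjugate-symplectic and
$Y$-invariant. On this summand, we may realize the twists by $Z$ by
permutations, and those by $Y$ diagonally. So the summand contributes trivially
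to $e_{\varphi,\chi}$ if $Y$ is trivial. It also contributes trivially if $|Z|$
is even and $\chi$ is $Z$-invariant.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:largest}]
For odd $n$, see Theorem \ref{thm:elementary}. For the split plane, we have
$\GU(V)=(\GL_2(k)\times E\mult)/k\mult$ and $\SU(V)=\SL_2(k)$, so multiplicity
one follows from \cite{LL}. We now exclude these cases.

(a) By Theorem \ref{thm:elementary}, we need only one example for $\GU(V)$. Let
$X=\{1,x\}$ have order two, and take
$$
\varphi=\mu\oplus\mu x\oplus\rho(X,1,(n-2)/2),
$$
omitting the last summand if $n=2$. Let $\chi$ be $+1$ on $\mu$ and $-1$ on
$\mu x$, and choose its remaining value so that $\chi(-1)=\epsilon(V)$. Then $x$
carries $\chi$ to $\chi\eta\neq\chi$, and Theorem \ref{thm:conj}(b) gives
multiplicity two.

(b) The group $E_1$ is the product of $\ZZ_2^f$ and a cyclic group of even
order. So the $2$-torsion subgroup of $\XX$ has rank $f+1$. Suppose that
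$\mm(\pi)=2^j$, with $\pi=\pi(\varphi,\chi)$. Then $X(\pi)$ has a quotient
$(\ZZ/2)^{2j}$, and hence a subgroup of this form. So $j\leq J$, and $2^j$
divides $n$ by Lemma \ref{lem:dimension}. If $n=2^j$, the same lemma shows that
$\varphi$ is irreducible. If in addition $V$ is split, then $\chi=1$, and
$\mm(\pi)=1$ by Theorem \ref{thm:main}. This proves the upper bound.

For the lower bound, let $2^j=\min(N,2^J)$ and $n=2^jt$. Then $j\geq1$, and
$t\geq2$ if $V$ is split. Let $X\subset\XX$ be elementary abelian of rank $2j$,
with a nondegenerate alternating bicharacter $c$. In each of the following
cases, let $\chi$ be $-1$ on every irreducible summand of $\varphi$.
\begin{enumerate}[(i)]
\item
If $V$ is not split, take $\varphi=\rho(X,c,t)$.
\item
If $V$ is split and $j\geq2$, take
$\varphi=\rho(X,c_1,1)\oplus\rho(X,c_2,t-1)$, where $c_1$, $c_2$ and $c_1c_2$
are all nondegenerate. To find these, identify $X$ with the sum of
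$\mathbf F_2^j$ and its dual. Use the alternating forms defined by the identity
matrix and by a matrix in $\GL_j(\mathbf F_2)$ without eigenvalue $1$.
\item
If $V$ is split, $j=1$ and $t\geq3$, take
$\varphi=\rho(X,c,t-2)\oplus\rho(X,1,1)$.
\end{enumerate}
In each case $\chi(-1)=\epsilon(V)$, and $e_{\varphi,\chi}$ is nondegenerate on
$X$. So $\mm(\pi(\varphi,\chi))\geq2^j$.

There remains the split space of dimension $4$. Choose $x\in\XX$ of order four,
and $y\neq x^2$ of order two. Let $X=\langle x^2,y\rangle$ and $h=\rho(X,c,1)$.
Take $\varphi=h\oplus(h\otimes x)$, whose summands have different determinants,
and let $\chi$ be $-1$ on both. If $u$ and $v$ are isometries that twist $h$ by
$x^2$ and $y$, then
$$
\begin{pmatrix}0&1\\u&0\end{pmatrix}\in C_x
\qquad\text{and}\qquad
\begin{pmatrix}v&0\\0&v\end{pmatrix}\in C_y
$$
have commutator $\operatorname{diag}(1,-1)$. So $e_{\varphi,\chi}(x,y)=-1$, and
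the multiplicity is at least two.

(c) Clearly $\mm_{\GU}(V)\geq\mm_{\U}(V)$. Suppose that the inequality is
strict. By Theorem \ref{thm:conj}(b), there is a representation
$\pi(\varphi,\chi)$ of multiplicity $2^j=\mm_{\U}(V)$ such that $\eta\neq1$ and
$\chi\eta$ is conjugate to $\chi$. By (b), we have $j\geq1$. Let $X'$ be the
Sylow $2$-subgroup of the stabilizer of $\{\chi,\chi\eta\}$ in $X(\varphi)$, and
let $X_0\subset X'$ be the subgroup of index two that fixes $\chi$.

We claim that $X'$ has rank at least $2j+1$. Commutators have determinant $1$,
and $\chi|_{\ker\eta}$ is $X'$-invariant. So $\chi(sts\inv t\inv)$ is
bimultiplicative in $s$ and $t$ lying above $X'$. It follows that the squares in
$X'$ lie in the radical of $e_{\varphi,\chi}$ on $X_0$. Thus $X_0/(X')^2$ has
rank at least $2j$, which proves the claim.

Hence $2j\leq f$, and $2^{j+1}$ divides $n$ by Lemma \ref{lem:dimension}. Since
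$\eta\neq1$, the parameter $\varphi$ has irreducible constituents of odd
dimension, and $X'$ permutes these freely. So $n\geq2^{2j+1}$. These two facts
about $n$ give $N>2^j$. Therefore $j=J$ and $f=2J$, and the multiplicity for
$\GU(V)$ is $2^{J+1}$.

By $(**)$, the constituents of odd dimension contribute nothing to
$e_{\varphi,\chi}$ on $X_0$. So there are also constituents of even dimension,
and by Lemma \ref{lem:dimension} their total dimension is divisible by
$2^{J+1}$. Hence $n\geq2^{2J+1}+2^{J+1}$.

Suppose that equality holds and that $V$ is split. Then $X'$ is elementary
abelian of order $2^{2J+1}$, and $\varphi$ is the sum of two $X'$-orbits. The
first consists of characters, and $\chi$ is $-1$ on exactly half of them, an
even number. The second must be conjugate-symplectic, as $e_{\varphi,\chi}$ is
nontrivial, and $\chi$ is constant on it. If it has one element, then
$\chi(-1)=1$ forces $\chi$ to be trivial on it. If it has more, it contributes
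trivially by $(**)$. In either case $e_{\varphi,\chi}$ is trivial on $X_0$,
which is a contradiction. So we are in the exceptional case of the theorem.

Conversely, suppose that we are in that case, and put $t'=t-2^J$. Let $X$ be the
$2$-torsion subgroup of $\XX$, which has rank $2J+1$. If $V$ is not split, put
$\varphi'=\rho(X,c,t')$, where $c$ has rank $2J$. If $V$ is split, put
$\varphi'=\rho(X,c_1,1)\oplus\rho(X,c_2,t'-1)$, where $c_1$, $c_2$ and
$c=c_1c_2$ all have rank $2J$. Such forms exist by (ii) if $J\geq2$, and any two
distinct nontrivial forms will do if $J=1$. Let $X_0$ be a complement to the
radical of $c$, and take
$$
\varphi=\varphi'\oplus\bigoplus_{x\in X}\mu x .
$$
Let $\chi$ be $+1$ on the characters $\mu x$ with $x\in X_0$, and $-1$ on all
other summands. Then $\chi(-1)=\epsilon(V)$, and $e_{\varphi,\chi}=c$ on $X_0$.
Moreover, any element of $X\smallsetminus X_0$ carries $\chi$ to
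$\chi\eta\neq\chi$. By Theorems \ref{thm:main} and \ref{thm:conj}(b), we obtain
a representation of $\GU(V)$ of multiplicity $2^{J+1}$.
\end{proof}

\end{document}
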